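\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the rapid and slow oscillation limits for average speeds of time almost periodic traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding determined the limits, as $T\to0^+$ and as $T\to+\infty$, of the average speed of an almost periodic traveling wave of $u_t=u_{xx}+f(t/T,u)$ connecting two stable states. We give a short proof of both limits and of the convergence rates. It uses one comparison lemma and a first order equation in the phase plane, and it needs no stability theory, spectral theory or implicit function theorem. In the slow limit we bound the error by the modulus of continuity of $f$ in time. This gives the rate $1/T$ when $\partial_tf$ is bounded, a condition which the original proof uses but the original statement omits. A separate example shows that the rate can fail without it.
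\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{Introduction}
We consider the equation
\begin{equation}\label{eq-main}
u_t=u_{xx}+f(t/T,u),\qquad t\in\R,\ x\in\R,
\end{equation}
where $T>0$ is the time scale of the medium. As in \cite{ding}, $f\in C^2(\R^2)$, the functions $f$, $\partial_uf$, $\partial_{uu}f$ are bounded when $u$ stays in a bounded set, and the following two conditions are always in force.
\begin{itemize}
\item[(A1)] $f$ is almost periodic in $t$, uniformly for bounded $u$. In particular, it is uniformly continuous on $\R\times[0,1]$.
\item[(A2)] $f(\cdot,0)=f(\cdot,1)=0$, $\ \sup_t\partial_uf(t,0)<0$ and $\sup_t\partial_uf(t,1)<0$.
\end{itemize}
Our (A2) follows from the condition with the same name in \cite{ding}. There is no restriction on the number of zeros of $f(t,\cdot)$ in $(0,1)$.

\begin{defi}
An almost periodic traveling wave connecting $0$ and $1$ is a solution of \eqref{eq-main} of the form $u_T(t,x)=U_T(t,x-c_T(t))$, where $U_T\in C^{1,2}(\R^2;[0,1])$ is almost periodic in $t$ locally uniformly in $x$, $c_T\in C^1(\R)$ has an almost periodic derivative, and $U_T(t,-\infty)=1$, $U_T(t,+\infty)=0$ uniformly in $t$.
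\end{defi}

This notion is due to Shen \cite{shen1}, who studied the existence, uniqueness and stability of such waves; see also \cite{shen2}, and \cite{abc} for periodic media. Following \cite{ding}, we take existence as a hypothesis.
\begin{itemize}
\item[(A3)] For every $T>0$ there is an almost periodic traveling wave $u_T$ connecting $0$ and $1$.
\end{itemize}
The \emph{average speed} of $u_T$ is the mean value of $c_T'$, that is, $\bar c_T=\lim_{t\to+\infty}c_T(t)/t$. We compare it with speeds of autonomous equations. By a \emph{wave} of a nonlinearity $g=g(u)$ we mean a pair $(\phi,c)\in C^2(\R;[0,1])\times\R$ such that
\begin{equation}\label{wave}
\phi''+c\phi'+g(\phi)=0\ \text{ in }\R,\qquad \phi(-\infty)=1,\quad \phi(0)=\tfrac12,\quad \phi(+\infty)=0.
\end{equation}

For periodic bistable $f$, the limit of $\bar c_T$ as $T\to0^+$ was found by Contri \cite{contri}. Ding \cite{ding} obtained both limits in the present setting, with rates, and we know of no other proof in this generality. For spatially periodic media, related asymptotics are proved in \cite{hps,dhl}, and more recently in \cite{dx} by the implicit function theorem and in \cite{dlx} by invariant manifolds. Our purpose is to prove the two main theorems of \cite{ding} by elementary means.

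\subsection{The limit in a rapidly oscillating environment}
Set
$$\bar f(u)=\lim_{t\to+\infty}\frac1t\int_0^tf(\tau,u)\,d\tau,\qquad F(t,u)=\int_0^t\big(f(\tau,u)-\bar f(u)\big)\,d\tau,$$
and assume that
\begin{itemize}
\item[(A4)] $\bar f$ has a wave $(\phi_0,c_0)$.
\end{itemize}

\begin{theo}\label{th-rapid}
Under {\rm (A1)--(A4)}, $\bar c_T\to c_0$ as $T\to0^+$. If, in addition, $F$, $\partial_uF$ and $\partial_{uu}F$ are continuous and bounded on $\R\times[0,1]$, then there is a constant $M_1$ such that
$$|\bar c_T-c_0|\le M_1T\quad\text{for all small }T>0.$$
\end{theo}

Since almost periodic functions are bounded, this contains \cite[Theorem 1.3]{ding}. The proof there traps the solution of an auxiliary Cauchy problem between barriers, and transfers the bounds to $u_T$ by Shen's global stability theorem. The barriers are constructed twice, once for each assertion.

We compare the barriers with $u_T$ itself. Lemma \ref{lem-speed} shows that the speed of any steep approximate front differs from $\bar c_T$ by at most a multiple of its residual. Its barriers are those of Fife and McLeod \cite{fm}, as adapted in \cite{ding}, with the decaying terms removed. Estimating a speed by a test profile is also the idea behind min--max formulas such as those of \cite{hps}. To build the approximate front we use the near-identity change of unknown of averaging theory, as in \cite{ding}, and a finite averaging window, which is also classical \cite{svm}.

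\subsection{The limit in a slowly oscillating environment}
Let $H(f)$ be the hull of $f$, namely the closure of its time translates under convergence uniform in $t\in\R$ and locally uniform in $u$. Assume that
\begin{itemize}
\item[(A5)] $g(s,\cdot)$ has a wave for all $g\in H(f)$ and $s\in\R$.
\end{itemize}
Write $(\phi(\cdot;s),c(s))$ for the wave of $f(s,\cdot)$, and let
$$\omega_f(r)=\sup\big\{|f(s,u)-f(s',u)|:\ |s-s'|\le r,\ u\in[0,1]\big\}.$$
By (A1), $\omega_f(r)\to0$ as $r\to0^+$.

\begin{theo}\label{th-slow}
Under {\rm (A1)--(A3)} and {\rm (A5)}, the mean $c_*=\lim_{t\to+\infty}\frac1t\int_0^tc(s)\,ds$ exists, and there is a constant $M$ such that
\begin{equation}\label{slow-mod}
|\bar c_T-c_*|\le M\,\omega_f(1/T)\quad\text{for all large }T.
\end{equation}
In particular $\bar c_T\to c_*$ as $T\to+\infty$. If $\partial_tf$ is bounded on $\R\times[0,1]$, then there is a constant $M_2$ such that
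\begin{equation}\label{slow-lin}
|\bar c_T-c_*|\le M_2/T\quad\text{for all large }T.
\end{equation}
\end{theo}

The difficulty here is the dependence of $\phi(\cdot;s)$ on $s$. In \cite[Section 4.1]{ding}, continuity is obtained from stability, sharp tail asymptotics and sliding. Uniform exponential estimates come next, and then $C^1$ dependence follows from the implicit function theorem in $H^2(\R)$, with uniform bounds on inverse operators adapted from \cite{dhl}. We replace all of this by Proposition \ref{pro-lip}, a direct Lipschitz estimate in the supremum norm. Differentiability in $s$ is not needed, because we average the frozen profiles over a unit time interval.

The statement of \cite[Theorem 1.6]{ding} gives \eqref{slow-lin} with no condition on $\partial_tf$. However, the proof of \cite[Proposition 4.8]{ding} uses that $\partial_tf$ is Lipschitz in $u$ uniformly in $t$. Since $\partial_tf(t,0)=0$, this implies that $\partial_tf$ is bounded on $\R\times[0,1]$. So Theorem \ref{th-slow} contains all that this proof establishes. The bound on $\partial_tf$ is automatic for periodic $f$. In general it is not, and the statement is false if it is simply left out.

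\begin{pro}\label{pro-example}
There is $f\in C^\infty(\R^2)$ satisfying all the stated hypotheses of {\rm\cite[Theorem 1.6]{ding}} for which $\limsup_{T\to+\infty}T|\bar c_T-c_*|=+\infty$.
\end{pro}

The two theorems are proved in Sections \ref{sec-pre}--\ref{sec-slow}. Section \ref{sec-example} contains the example and plays no part in their proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec-pre}

\subsection{Notation and classical facts}
We write $\|\cdot\|$ for the supremum norm. By (A2) and the bounds on $f$, we can fix $K\ge\gamma>0$ and $\delta\in(0,1/4)$ such that every $f(t,\cdot)$ belongs to the set $\cN$ of functions $g\in C^1([0,1])$ with
$$g(0)=g(1)=0,\qquad g\text{ and }g'\ K\text{-Lipschitz},\qquad g'\le-\gamma\ \text{ on }[0,2\delta]\cup[1-2\delta,1].$$
This set is convex, and it is compact in $C([0,1])$ by the Arzel\`a--Ascoli theorem. Hence $\bar f\in\cN$.

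We use two standard properties of almost periodic functions \cite{fink}. The first is Bochner's criterion: a continuous function is almost periodic if and only if every sequence of its translates has a uniformly convergent subsequence. For $f$, the convergence is also uniform for bounded $u$. The second is the uniform existence of the mean:
\begin{equation}\label{rho}
\rho(L):=\sup_{t\in\R,\ u\in[0,1]}\Big|\frac1L\int_t^{t+L}f(s,u)\,ds-\bar f(u)\Big|\to0\quad\text{as }L\to+\infty.
\end{equation}

The only fact we need about waves is the following \cite[Section 2]{fm}: if $g\in C^1([0,1])$ vanishes at $0$ and $1$ and $(\phi,c)$ is a wave of $g$, then $\phi'<0$ in $\R$ and $\phi'(\pm\infty)=0$. Thus the \emph{slope function} $p=-\phi'\circ\phi^{-1}$ extends continuously to $[0,1]$, and \eqref{wave} becomes
\begin{equation}\label{phase}
\tfrac12(p^2)'=cp-g\ \text{ and }\ p>0\ \text{ in }(0,1),\qquad p(0)=p(1)=0.
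\end{equation}
Finally, we put $J=[\delta/2,1-\delta/2]$.

\subsection{Speeds of approximate fronts}

\begin{defi}
A front of speed $d$ is a function $v\in C^{1,2}([0,\infty)\times\R;[0,1])$ such that, for some function $X$ with $X(t)/t\to d$ as $t\to+\infty$,
$$\lim_{\xi\to-\infty}v(t,X(t)+\xi)=1,\qquad\lim_{\xi\to+\infty}v(t,X(t)+\xi)=0\qquad\text{uniformly in }t\ge0.$$
It is $\beta$-steep, where $\beta>0$, if $v_x\le0$ everywhere and $v_x\le-\beta$ wherever $\delta\le v\le1-\delta$.
\end{defi}

A front need not solve any equation. The solution $u_T$ is a front of speed $\bar c_T$, and we use nothing else about it.

\begin{lem}\label{lem-speed}
Let $g(t,u)$ be continuous, with $g(t,\cdot)\in\cN$ for all $t$. Let $u$ be a front of speed $c$ solving $u_t=u_{xx}+g(t,u)$, and let $v$ be a $\beta$-steep front of speed $d$ such that
$$|v_t-v_{xx}-g(t,v)|\le\epsilon\le\gamma\delta.$$
Then $|c-d|\le 2K\epsilon/(\gamma\beta)$.
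\end{lem}

\begin{proof}
We may assume $\epsilon>0$. Extend $g(t,\cdot)$ continuously to $\R$ with slope $-\gamma$ outside $[0,1]$. Put $q=\epsilon/\gamma\le\delta$, $\sigma=2Kq/\beta$ and
$$v^\pm(t,x)=v\big(t,x\mp(\sigma t+l)\big)\pm q.$$
Since $q>0$, we can choose $l$ so large that $v^-\le u\le v^+$ at $t=0$. With $v$ evaluated at the shifted point,
$$\pm\big(v^\pm_t-v^\pm_{xx}-g(t,v^\pm)\big)\ge-\epsilon-\sigma v_x\pm\big(g(t,v)-g(t,v\pm q)\big).$$
Where $v\in[\delta,1-\delta]$, the right side is at least $-\epsilon+\sigma\beta-Kq\ge0$. Elsewhere it is at least $-\epsilon+\gamma q=0$. The parabolic comparison principle for bounded functions gives $v^-\le u\le v^+$ for all $t\ge0$.

If $d+\sigma<a<c$ for some $a$, then $u(t,at)\to1$ and $v^+(t,at)\to q<1$ as $t\to+\infty$, which is impossible. If $c<a<d-\sigma$, then $u(t,at)\to0$ and $v^-(t,at)\to1-q>0$, which is impossible too. Hence $|c-d|\le\sigma$.
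\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence for rapid oscillations}\label{sec-rapid}

\begin{proof}[Proof of Theorem \ref{th-rapid}]
Suppose that $G\in C^{1,2}(\R\times[0,1])$ vanishes at $u=0$ and $u=1$, and that
$$|G|,\ |G_u|,\ |G_{uu}|\le B,\qquad |G_t+\bar f-f|\le\eta,\qquad BT\le\delta/2.$$
Let $V(t,x)=\phi_0(x-c_0t)$ and $v=V+TG(t/T,V)$. With the derivatives of $G$ evaluated at $(t/T,V)$, the chain rule gives
\begin{equation}\label{chain}
v_x=(1+TG_u)V_x,\qquad v_t-v_{xx}=G_t+(1+TG_u)(V_t-V_{xx})-TG_{uu}V_x^2.
\end{equation}
Each map $y\mapsto y+TG(s,y)$ fixes $0$ and $1$, has derivative in $[1/2,3/2]$, and moves points by at most $\delta/2$. So $v$ is a $\beta$-steep front of speed $c_0$, where $2\beta$ is the minimum over $J$ of the slope function of $\phi_0$. Since $V_t-V_{xx}=\bar f(V)$, $|\bar f|\le K$ and $|v-V|\le BT$, we get from \eqref{chain}
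$$|v_t-v_{xx}-f(t/T,v)|\le\eta+\big(2K+\|\phi_0'\|^2\big)BT.$$
By Lemma \ref{lem-speed}, there is a constant $C$, independent of $G$ and $T$, such that
\begin{equation}\label{rapid-est}
|\bar c_T-c_0|\le C(\eta+BT)\qquad\text{whenever }\eta+BT\le1/C.
\end{equation}

Under the additional hypothesis on $F$, take $G=F$ and $\eta=0$. This proves the linear rate. In general, take
$$G(t,u)=-\int_0^L\Big(1-\frac sL\Big)f(t+s,u)\,ds,\quad\text{so that}\quad G_t(t,u)=f(t,u)-\frac1L\int_t^{t+L}f(s,u)\,ds.$$
Then $B=KL$ and $\eta=\rho(L)$ are admissible. With $L=T^{-1/2}$, \eqref{rho} and \eqref{rapid-est} show that $\bar c_T\to c_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence for slow oscillations}\label{sec-slow}

In this section $\cK$ is a closed, hence compact, subset of $\cN$ such that every $g\in\cK$ has a wave $(\phi_g,c_g)$. Its slope function is denoted by $p_g$. The letter $C$ stands for constants depending only on $\cK$, $K$, $\gamma$ and $\delta$.

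\subsection{Lipschitz dependence of the frozen waves}

\begin{pro}\label{pro-lip}
{\rm (i)} The map $g\mapsto p_g$ is continuous from $\cK$ to $C([0,1])$. There is $\beta>0$ such that $\min_Jp_g\ge\beta$ and $\|p_g\|\le C$ for all $g\in\cK$.

{\rm (ii)} If $g,h\in\cK$ and $\|g-h\|\le\gamma\delta$, then $|c_g-c_h|+\|\phi_g-\phi_h\|\le C\|g-h\|$.
\end{pro}

\begin{proof}
(i) Let $\epsilon=\|g-h\|\le\gamma\delta$ and $\beta_g=\min_Jp_g>0$. Lemma \ref{lem-speed}, applied to $u=\phi_h(x-c_ht)$ and $v=\phi_g(x-c_gt)$, gives
\begin{equation}\label{lip-c}
|c_g-c_h|\le\frac{2K}{\gamma\beta_g}\,\epsilon.
\end{equation}
By \eqref{phase}, the function $z=\frac12(p_g^2-p_h^2)$ vanishes at $0$ and $1$ and satisfies
$$z'=c_h(p_g-p_h)+r,\qquad r=(c_g-c_h)p_g-(g-h).$$
As $z$ has the sign of $p_g-p_h$, we have $|z|'=c_h|p_g-p_h|+r\operatorname{sgn}z$ almost everywhere. If $c_h\le0$, then $|z|'\le\|r\|$ and we integrate from $0$. If $c_h>0$, then $|z|'\ge-\|r\|$ and we integrate from $1$. In both cases,
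\begin{equation}\label{lip-p}
\tfrac12\|p_g^2-p_h^2\|\le\|r\|\le\Big(1+\frac{2K\|p_g\|}{\gamma\beta_g}\Big)\epsilon.
\end{equation}
The factor in front of $\epsilon$ does not depend on $h$, so $h\mapsto p_h$ is continuous at every $g\in\cK$. Hence $\beta_g$ and $\|p_g\|$ are positive continuous functions on the compact set $\cK$. This proves (i).

(ii) By (i), the right sides of \eqref{lip-c} and \eqref{lip-p} are at most $C\epsilon$. It remains to estimate $w=\phi_g-\phi_h$. For $y\in J$,
$$|\phi_g^{-1}(y)-\phi_h^{-1}(y)|=\Big|\int_{1/2}^y\Big(\frac1{p_g}-\frac1{p_h}\Big)du\Big|\le\frac{\|p_g^2-p_h^2\|}{2\beta^3}\le C\epsilon.$$
Both profiles have slope bounded by $C$. Therefore $|w(\xi)|\le C\epsilon$ whenever $\phi_g(\xi)\in J$ or $\phi_h(\xi)\in J$.

Since $w(\pm\infty)=0$, we may assume, after exchanging $g$ and $h$ if necessary, that $\|w\|=w(\xi_0)$ for some $\xi_0$. We are done unless both $\phi_g(\xi_0)$ and $\phi_h(\xi_0)$ lie outside $J$. They are on the same side of $1/2$, so in that case both belong to $(0,\delta/2)$ or both belong to $(1-\delta/2,1)$, where $g'\le-\gamma$. At $\xi_0$ we have $w'=0$ and $w''\le0$, and subtracting the two equations \eqref{wave} yields
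\[0\le-w''=(c_g-c_h)\phi_g'+(g-h)(\phi_h)+g(\phi_g)-g(\phi_h)\le C\epsilon-\gamma\|w\|.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{th-slow}}

\begin{lem}\label{lem-front}
Let $f$ satisfy {\rm (A1)}, with $f(s,\cdot)\in\cK$ for all $s$. Then $c_*$ exists. Moreover, there is $\epsilon_0>0$, depending only on $\cK,K,\gamma,\delta$, such that if $\omega_f(1/T)\le\epsilon_0$, then some $\beta$-steep front $v$ of speed $c_*$ satisfies
$$|v_x|\le C,\qquad |v_t-v_{xx}-f(t/T,v)|\le C\omega_f(1/T).$$
\end{lem}

\begin{proof}
By Proposition \ref{pro-lip} (ii), $c(\cdot)$ is continuous, and $c(\cdot+s_n)$ converges uniformly whenever $f(\cdot+s_n,\cdot)$ does. By Bochner's criterion $c(\cdot)$ is almost periodic, so its mean $c_*$ exists. Define
$$X(t)=\int_0^tc(\tau/T)\,d\tau,\qquad v(t,x)=\int_t^{t+1}\phi\big(x-X(t);\tau/T\big)\,d\tau.$$
By Proposition \ref{pro-lip}, the identity $\phi_g'=-p_g(\phi_g)$ and \eqref{wave}, the functions $\phi$, $\phi_\xi$, $\phi_{\xi\xi}$ are continuous in $(\xi,s)$. Thus $v\in C^{1,2}$ and $-C\le v_x<0$. The family $\{\phi_g:g\in\cK\}$ is compact in the supremum norm, so its limits at $\pm\infty$ are uniform. Since $X(t)/t\to c_*$, $v$ is a front of speed $c_*$.

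Let $\epsilon=\omega_f(1/T)\le\gamma\delta$. Fix $(t,x)$ and write $\phi^\tau=\phi(x-X(t);\tau/T)$. For $\tau,\tau'\in[t,t+1]$, Proposition \ref{pro-lip} (ii) gives
\begin{equation}\label{close}
|c(\tau/T)-c(\tau'/T)|+|\phi^\tau-\phi^{\tau'}|\le C\epsilon,\qquad\text{and hence}\qquad|\phi^\tau-v|\le C\epsilon.
\end{equation}
If $C\epsilon\le\delta/2$ and $v\in[\delta,1-\delta]$, then all these $\phi^\tau$ lie in $J$, and so $v_x\le-\beta$. Finally, by \eqref{wave},
\begin{align*}
v_t-v_{xx}-f(t/T,v)=\phi^{t+1}-\phi^t&+\int_t^{t+1}\big(c(\tau/T)-c(t/T)\big)\phi^\tau_\xi\,d\tau\\
&+\int_t^{t+1}\big(f(\tau/T,\phi^\tau)-f(t/T,v)\big)\,d\tau.
\end{align*}
By \eqref{close} and the definition of $\epsilon$, the right side is at most $C\epsilon$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-slow}]
Let $\cK$ be the closure of $\{f(s,\cdot):s\in\R\}$ in $C([0,1])$. If $f(s_n,\cdot)\to g$, then a subsequence of $f(\cdot+s_n,\cdot)$ converges to some $\tilde g\in H(f)$, and $g=\tilde g(0,\cdot)$. By (A5), every $g\in\cK$ therefore has a wave. For large $T$, apply Lemma \ref{lem-speed} to $u_T$ and the front of Lemma \ref{lem-front}. This gives \eqref{slow-mod}. If $\partial_tf$ is bounded on $\R\times[0,1]$, then $\omega_f(1/T)\le\|\partial_tf\|/T$, and \eqref{slow-lin} follows.
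\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Failure of the linear rate without time regularity}\label{sec-example}

We superpose small oscillations of increasing frequencies, so that for every $T$ some of them are still rapid.

\begin{proof}[Proof of Proposition \ref{pro-example}]
\emph{Step 1: a family of frozen equations.} Choose $g_0\in C^\infty(\R)$ with $g_0(1-u)=-g_0(u)$, $g_0(u)=-u$ for $u\le1/4$, $g_0<0$ in $(0,1/2)$ and $g_0'(1/2)>0$. Choose $0\le\theta\in C_c^\infty((1/2,3/4))$ with $\int\theta=1$. For $a\ge0$, the function $g_a=g_0+a\theta$ is bistable, so it has a wave \cite{fm}. Let $k(a)$ be its speed. Proposition \ref{pro-lip} applies to $\{g_a:0\le a\le A\}$ for every $A$, with $\gamma=1$, $\delta=1/8$ and $K$ large. Thus $k$ is locally Lipschitz on $[0,\infty)$.

Integrating \eqref{phase} gives $k(a)\int_0^1p=a$. Hence $k(0)=0$ and $k(a)>0$ for $a>0$. Also $p'\ge k(a)$ on $(0,1/2)$, so $\int_0^1p\ge k(a)/8$ and $k(a)^2\le8a$. It follows that $a^{-2/3}k(a)$ attains a positive maximum at some $a_*\in(0,\infty)$. By Taylor's formula for $a^{2/3}$, there are $\ell\in\R$ and $\kappa>0$ such that
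\begin{equation}\label{concave}
k(a_*+y)\le k(a_*)+\ell y-\kappa y^2\qquad\text{for }|y|\le a_*/2.
\end{equation}

\emph{Step 2: the nonlinearity.} Let $\chi\not\equiv0$ be a smooth $1$-periodic function of mean zero which vanishes near the integers and satisfies $|\chi|\le1$. Let $\epsilon_1\le a_*/2$ be the reciprocal of a large integer, and let $\epsilon_{n+1}=\epsilon_n^7$. For $n\ge1$, put
$$b_n(s)=\begin{cases}\epsilon_n\chi(s/\epsilon_{n+1})&\text{if $\lfloor s\rfloor$ is an odd multiple of $2^n$},\\0&\text{otherwise}.\end{cases}$$
These functions are smooth, periodic and of mean zero. Their supports are disjoint and form a locally finite family. So $b=\sum_nb_n$ is smooth, $\|b\|\le\epsilon_1$, and $b$ is almost periodic because the series converges uniformly. Define
$$f(s,u)=g_{a_*+b(s)}(u).$$
Then $f$ satisfies the standing bounds and (A1). It equals $-u$ for $u\le1/4$ and $1-u$ for $u\ge3/4$, so (A2) holds, also in the form stated in \cite{ding}. All frozen nonlinearities of the hull lie in $\cK=\{g_a:|a-a_*|\le a_*/2\}$, which gives (A5).

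\smallskip
\emph{Step 3: verification of {\rm (A3)}.} This is a standard perturbation argument. Let $(\phi,c)$ be the wave of $g_{a_*}$, and let $\cL=\partial_{\xi\xi}+c\partial_\xi+g_{a_*}'(\phi)$ act in $L^2(\R)$. By \cite[Section 5.4]{henry}, $\cL$ generates an analytic semigroup, $0$ is a simple eigenvalue with eigenfunction $\phi'$, and the rest of the spectrum lies in $\{\operatorname{Re}\lambda\le-2\nu\}$ for some $\nu>0$. Consequently there is a bounded linear functional $\pi$ on $L^2$ such that $\pi(\phi')=1$ and
$$\|\me^{\tau\cL}\psi\|_{H^1}\le C\tau^{-1/2}\me^{-\nu\tau}\|\psi\|_{L^2}\qquad\text{for }\tau>0,\ \psi\in\ker\pi.$$
For $(w,y)$ near $0$ in $H^1\times\R$, set
$$Q=g_{a_*+y}(\phi+w)-g_{a_*}(\phi)-g_{a_*}'(\phi)w,\qquad\zeta=-\frac{\pi(Q)}{1+\pi(w_\xi)},\qquad P=Q+\zeta\,(\phi'+w_\xi).$$
The map $P$ is $C^1$ with values in $\ker\pi$, and $P(0,0)=0$, $D_wP(0,0)=0$. Hence, if $\epsilon_1$ is small enough, independently of $T$, then
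$$w\longmapsto\int_0^\infty\me^{\tau\cL}P\big(w(t-\tau),b((t-\tau)/T)\big)\,d\tau$$
is a contraction of a small closed ball in the space of almost periodic functions from $\R$ to $H^1$. Its fixed point is a mild solution of $w_t=\cL w+P$.

Put $U_T=\phi+w$ and $c_T'(t)=c+\zeta(w(t),b(t/T))$. Then $U_T(t,x-c_T(t))$ is a bounded entire solution of \eqref{eq-main}, classical by parabolic regularity. The range of $w$ is relatively compact in $H^1$, so the limits of $U_T$ at $\pm\infty$ are uniform in $t$. Comparison with $-C\me^{t_0-t}$ and $1+C\me^{t_0-t}$ for $t\ge t_0$, followed by $t_0\to-\infty$, shows that $0\le U_T\le1$. Thus (A3) holds.

\smallskip
\emph{Step 4: the speed at $T=T_n:=\epsilon_n^{-4}$.} Let $r_n=\sum_{j\ge n}b_j$ and $f_n(s,u)=f(s,u)-r_n(s)\theta(u)$. Let $d_n$ be the mean of the frozen speeds of $f_n$. Since the supports of the $b_j$ are disjoint, \eqref{concave} gives
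$$k(a_*+b-r_n)-k(a_*+b)=k(a_*)-k(a_*+r_n)\ge-\ell r_n+\kappa b_n^2.$$
Taking means, we find $\kappa'>0$, independent of $n$, such that
\begin{equation}\label{gap}
d_n-c_*\ge\kappa'2^{-n}\epsilon_n^2.
\end{equation}

We have $|\partial_tf_n|\le C/\epsilon_n$, so $\omega_{f_n}(1/T)\le C\epsilon_n^3$. For large $n$, Lemma \ref{lem-front} provides a $\beta$-steep front $V$ of speed $d_n$ with $|V_x|\le C$ and $V_t-V_{xx}=f_n(t/T,V)+O(\epsilon_n^3)$. Here and below the constants do not depend on $n$. Let
$$G(s,u)=\theta(u)\int_0^sb_n(\tau)\,d\tau,\qquad v=V+TG(t/T,V).$$
Since $|\int_0^sb_n|\le\epsilon_n^8$, the functions $TG$, $TG_u$, $TG_{uu}$ are $O(\epsilon_n^4)$. They vanish for $u\notin(1/2,3/4)$. So $v$ is a $\beta/2$-steep front of speed $d_n$ for large $n$. Moreover $f_n+G_t=f+O(\epsilon_{n+1})$, and the identity \eqref{chain} shows that $v_t-v_{xx}=f(t/T,v)+O(\epsilon_n^3)$. By Lemma \ref{lem-speed}, $|\bar c_{T_n}-d_n|\le C\epsilon_n^3$. Together with \eqref{gap} and $2^n\epsilon_n\to0$, this gives
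\[T_n(\bar c_{T_n}-c_*)\ge\kappa'2^{-n}\epsilon_n^{-2}-C\epsilon_n^{-1}\to+\infty.\qedhere\]
\end{proof}

\end{document}
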